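\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf Z}
\newcommand{\RP}{\mathbf RP}
\newcommand{\cov}{\langle 3\rangle}

\title{The Product Decomposition of $\Omega^3_0\Sigma\mathbf RP^2$ via $SU(3)/SO(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a short proof of Jie Wu's $2$-local product decomposition of $\Omega^3_0\Sigma\RP^2$ by restricting the bundle $SU(3)\to SU(3)/SO(3)$ to the complement of a disc.
\end{abstract}
\maketitle

\section{Introduction}

This paper contains a short geometric proof of Jie Wu's splitting of the triple loop space of $\Sigma\RP^2$. Write $P^n(2)$ for the Moore space $\Sigma^{n-2}\RP^2$ and $\RP^4_2$ for $\RP^4/\RP^1$. For a pointed space $X$, we denote its $3$-connected cover by $X\cov$ and the component of the constant map in $\Omega^3X$ by $\Omega^3_0X$, so that $\Omega^3_0X\simeq\Omega^3(X\cov)$.

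\begin{theorem}[Wu \cite{W1}]\label{main}
After localization at $2$,
$$
\Omega^3_0P^3(2)\simeq\Omega^2(S^3\cov)\times\Omega^3_0(P^6(2)\vee\Sigma\RP^4_2).
$$
\end{theorem}

Wu's proof has two steps. The first splits off $\Omega^2(S^3\cov)$, using F.~Cohen's theorem that the fourth power map of this space is null at $2$. We keep this step, in the form indicated in the introduction of \cite{W2}, and we include a proof of Cohen's theorem. That proof is not new: it is the exponent argument that goes back to James \cite{J2} and Cohen \cite{C}.

The second step, which takes up most of \cite{W1}, identifies the homotopy fibre of $P^3(2)\to BSO(3)$ with $P^6(2)\vee\Sigma\RP^4_2$. It uses three Serre spectral sequences, the computation of a Hopf kernel in $H_*(\Omega P^3(2);\mathbf F_2)$, a relative Samelson product and an analysis of attaching maps. This is the only earlier proof known to me. (The comparison is with the arXiv version of \cite{W1}. I have not consulted the journal version or the later memoir \cite{W3}.)

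We replace the second step entirely. Removing a disc from the $5$-manifold $SU(3)/SO(3)$ leaves a space of the homotopy type of $P^3(2)$. The fibre in question is then the complement in $SU(3)$ of a tube $D^5\times SO(3)$. The summand $P^6(2)$ comes from the boundary of the tube, and $\Sigma\RP^4_2$ comes from the $5$-cell of $SU(3)$. The only computation is the integral homology sequence of one pair.

The homology of $SU(3)/SO(3)$ is classical; this manifold is $X_{-1}$ in \cite{Ba}. Trivializing a fibration over a cell and passing to a half-smash product is also a standard device; see for example \cite{BT}. The contribution of this paper is to apply them to Theorem~\ref{main}.

\section{Proof of Theorem 1.1}

Homology and cohomology are integral unless stated otherwise, and localization enters only through Lemma~\ref{cohen}. We write $[k]$ for the self-map of $S^3$ of degree $k$, and $\eta$ for the generator of $\pi_4(S^3)=\Z/2$. Besides textbook algebraic topology, we use two classical results.

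\begin{enumerate}
\item[(A)] There is a cell decomposition $SU(3)=S^3\cup_\eta e^5\cup e^8$ with $S^3=SU(2)$; see \cite[Chapter IV]{SE}.
\item[(B)] Localized at $2$, there is a fibre sequence
$$
S^2\xrightarrow{\ \sigma\ }\Omega S^3\xrightarrow{\ H\ }\Omega S^5,
$$
and the James--Hopf map $H$ satisfies $H\circ\Omega\Sigma f\simeq\Omega\Sigma(f\wedge f)\circ H$ for every pointed map $f\colon S^2\to S^2$; see \cite{J1}, \cite{C}.
\end{enumerate}

Put $G=SU(3)$ and $K=SO(3)=\RP^3$, and let $p\colon G\to W=G/K$ be the projection. Since $\dim W=5$, we can choose a smooth closed disc $D^5\subset W$ that misses $p(SU(2))$. Define
$$
M=W\setminus\operatorname{int}D^5,\qquad E=p^{-1}(M).
$$
There is a fibre bundle
$$
K\xrightarrow{\ j\ }E\longrightarrow M.
$$
A section of $p$ over the disc identifies $p^{-1}(D^5)$ with $D^5\times K$, so
\begin{equation}\label{tube}
G=E\cup_{S^4\times K}(D^5\times K).
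\end{equation}
Let $\iota\colon S^3=SU(2)\to E$ and $a\colon S^4=S^4\times\{1\}\to E$ be the inclusions, and let $\kappa\colon SU(2)\to K$ be the double covering homomorphism.

\begin{lemma}\label{bundle}
\
\begin{enumerate}
\item[(i)] $M\simeq P^3(2)$.
\item[(ii)] $E$ is $2$-connected, and $\pi_3(E)=\Z$ is generated by $\iota$.
\item[(iii)] $j\circ\kappa\simeq\iota\circ[4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $G$ is $2$-connected, $W$ is simply connected and $H_2(W)\cong\pi_2(W)\cong\pi_1(K)=\Z/2$. Poincar\'e duality gives $H_3(W)\cong H^2(W)=0$ and $H_4(W)\cong H^1(W)=0$. Hence $M$ is simply connected, and its only nonzero reduced homology group is $H_2(M)=\Z/2$. This characterizes $P^3(2)$.

(ii) By \eqref{tube}, $G$ is obtained from $E$ by attaching cells of dimension at least $5$. So the pair $(G,E)$ is $4$-connected, and $\pi_r(E)\cong\pi_r(G)$ for $r\leq3$.

(iii) It is enough to compare $j\kappa$ and $\iota$ in $\pi_3(G)\cong H_4(BG)$, which the Chern class $c_2$ identifies with $\Z$. Both maps are representations $SU(2)\to SU(3)$. Their weights on the diagonal circle are $(2t,0,-2t)$ and $(t,0,-t)$, so their second Chern classes restrict to $-4t^2$ and $-t^2$ respectively. Thus $j\kappa=4\iota$ in $\pi_3(G)$.
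\end{proof}

\begin{lemma}[Cohen]\label{cohen}
Localized at $2$, the self-map of $Y=\Omega^2(S^3\cov)$ induced by $[4]$ is null homotopic.
\end{lemma}

\begin{proof}
The canonical map $q\colon Y\to\Omega^2S^3$ is, up to homotopy, the universal covering. As $S^3$ is a topological group, $\Omega^2[k]$ acts on the abelian group $[Y,\Omega^2S^3]$ as multiplication by $k$. Null homotopies lift to coverings, so it suffices to show that $4q=0$.

Apply (B) to a reflection $f$. Since $f\wedge f$ has degree $1$, we get $H\circ\Omega[-1]\simeq H$. The homomorphism $(\Omega H)_*$ therefore takes the same value on $q$ and $-q$, so it kills $2q$. Hence $2q=\Omega\sigma\circ u$ for some $u\colon Y\to\Omega S^2$.

The Hopf map $h\colon S^3\to S^2$ gives a fibre sequence $\Omega S^3\to\Omega S^2\to S^1$. As $Y$ is simply connected, $u\simeq\Omega h\circ v$ for some $v\colon Y\to\Omega S^3$. Then
$$
4q=\Omega^2[2]\circ\Omega\sigma\circ\Omega h\circ v
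=\Omega\bigl(\Omega[2]\circ\sigma\circ h\bigr)\circ v=0,
$$
because $\Omega[2]\circ\sigma\circ h$ is twice an element of $\pi_3(\Omega S^3)=\Z/2$.
\end{proof}

\begin{corollary}\label{product}
Localized at $2$, we have $\Omega^3_0P^3(2)\simeq\Omega^2(S^3\cov)\times\Omega^3_0E$.
\end{corollary}

\begin{proof}
By Lemma~\ref{bundle}, $j$ is injective on $\pi_3$, so $\pi_4(E)\to\pi_4(M)$ is onto. The homotopy fibre of $E\cov\to M\cov$ is thus $3$-connected, and by the five lemma it is $K\cov$. Identify $K\cov$ with $S^3\cov$ by means of $\kappa$. Extending the fibre sequence to the left gives
$$
\Omega^3(M\cov)\longrightarrow\Omega^2(S^3\cov)\longrightarrow\Omega^2(E\cov).
$$
The second map is induced by $j\kappa\simeq\iota\circ[4]$, so it is null at $2$ by Lemma~\ref{cohen}. Its homotopy fibre is therefore $\Omega^2(S^3\cov)\times\Omega^3(E\cov)$. Since $M\simeq P^3(2)$, this is the required equivalence.
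\end{proof}

It remains to identify $E$, which we do without localizing.

\begin{lemma}\label{homology}
The map $H_5(G)\to H_5(G,E)$ is multiplication by $\pm2$ between infinite cyclic groups. The nonzero reduced homology groups of $E$ are
$$
H_3(E)=\Z,\qquad H_4(E)=\Z/2,\qquad H_5(E)=\Z/2,
$$
generated by the classes of $\iota$, of $a$ and of $S^4\times\RP^1\subset S^4\times K$ respectively.
\end{lemma}

\begin{proof}
By \eqref{tube} and excision,
$$
H_r(G,E)\cong H_r(D^5\times K,S^4\times K)\cong H_{r-5}(\RP^3).
$$
This group is $\Z$, $\Z/2$, $\Z$ for $r=5,6,8$, and is zero otherwise. Its generators for $r=5$ and $r=6$ are $D^5\times\{1\}$ and $D^5\times\RP^1$.

Poincar\'e--Lefschetz duality identifies $H_r(G)\to H_r(G,E)$ with the restriction $H^{8-r}(G)\to H^{8-r}(D^5\times K)$. The tube deformation retracts onto a translate of $K$, and $G$ is connected, so this is the restriction $H^{8-r}(G)\to H^{8-r}(K)$. For $r=8$ it is an isomorphism. For $r=5$ it is multiplication by $\pm2$, by Lemma~\ref{bundle}(iii) and because $\kappa$ has degree $2$.

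The homology sequence of $(G,E)$ now gives $H_r(E)=0$ for $r\geq6$, together with an exact sequence
$$
0\to H_6(G,E)\xrightarrow{\partial}H_5(E)\to H_5(G)\xrightarrow{\pm2}H_5(G,E)\xrightarrow{\partial}H_4(E)\to0.
$$
So $H_5(E)$ and $H_4(E)$ have order $2$, and they are generated by the boundaries of $D^5\times\RP^1$ and $D^5\times\{1\}$. The groups in degrees at most $3$ are given by Lemma~\ref{bundle}(ii).
\end{proof}

\begin{lemma}\label{relation}
For a suitable orientation of $D^5$, we have $\iota\circ\eta+2a=0$ in $\pi_4(E)$.
\end{lemma}

\begin{proof}
Since $E$ is simply connected, base points may be ignored. Since $(G,E)$ is $4$-connected, the Hurewicz map $\pi_5(G,E)\to H_5(G,E)$ is an isomorphism. So $\pi_5(G,E)$ is generated by the class $s$ of the disc $D^5\times\{1\}$, and $\partial s=a$.

The $5$-cell in (A) has its boundary in $SU(2)\subset E$. It therefore defines a class $\chi\in\pi_5(G,E)$ with $\partial\chi=\iota\circ\eta$. This cell generates $H_5(G)$, so $\chi=\pm2s$ by Lemma~\ref{homology}. Orient $D^5$ so that $\chi+2s=0$, and apply $\partial$.
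\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Corollary~\ref{product}, we need only construct a homotopy equivalence $P^6(2)\vee\Sigma\RP^4_2\to E$.

We first recall the standard description
$$
\Sigma\RP^4_2\simeq(S^3\vee S^4)\cup_{(\eta,2)}e^5,
\qquad(\eta,2)\in\pi_4(S^3\vee S^4)=\Z/2\oplus\Z.
$$
Indeed, the $3$-cell and the $4$-cell of $\RP^4$ have cellular boundaries of degrees $0$ and $2$, and the component $\eta$ is detected by $Sq^2x^2=x^4$ in $H^*(\RP^4;\mathbf F_2)=\mathbf F_2[x]/(x^5)$. By Lemma~\ref{relation}, the map $(\iota,a)\colon S^3\vee S^4\to E$ extends to
$$
f\colon\Sigma\RP^4_2\longrightarrow E.
$$
The nonzero reduced homology groups of the source are $H_3=\Z$ and $H_4=\Z/2$, generated by the two spheres. By Lemma~\ref{homology}, $f$ is an isomorphism on both.

Next consider the inclusion $S^4\times\RP^2\subset S^4\times K\subset E$, which is onto on $H_5$ by Lemma~\ref{homology}. Its restriction to $*\times\RP^2$ is null homotopic, since $E$ is $2$-connected. So it factors up to homotopy through
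$$
(S^4\times\RP^2)/(*\times\RP^2)=\Sigma^4(\RP^2_+)\simeq S^4\vee P^6(2),
$$
where $+$ denotes a disjoint base point. As $H_5(S^4)=0$, the resulting map
$$
g\colon P^6(2)\longrightarrow E
$$
is still onto on $H_5$. The only nonzero reduced homology group of $P^6(2)$ is $H_5=\Z/2$, so $g$ is an isomorphism in this degree.

By Lemma~\ref{homology}, the map $(g,f)\colon P^6(2)\vee\Sigma\RP^4_2\to E$ is an isomorphism on integral homology. Its source is a simply connected CW complex and its target is a simply connected compact smooth manifold with boundary. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

\end{document}
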